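\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{letteredtheorem}{Theorem}
\renewcommand{\theletteredtheorem}{\Alph{letteredtheorem}}
\newtheorem{letteredcorollary}[letteredtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{setting}{Setting}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\stat}[1]{\varphi_{\mathrm{stat},#1}}

\title{A short proof of Batchelor's law and spectral sparsity\\ for the Pierrehumbert flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

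\begin{document}
\maketitle

\begin{abstract}
Blumenthal and Cooperman showed that a deterministically driven passive scalar, stirred by strong alternating shears with random phases, obeys the cumulative Batchelor law while nearly all of its Fourier mass lies in a thin sector. We give a short, self-contained proof of these results and of the mixing estimates behind them. Its core is an anti-concentration bound for the spectrum of a single sheared Fourier mode, obtained from a one-line identity. This bound gives a mixing rate with optimal dependence on the shear amplitude. At that rate, Batchelor's law follows from an energy count and the triangle inequality, and its leading constant can be read off.

\bigskip
\noindent\textbf{2020 Mathematics Subject Classification:} Primary 35Q49, 76F25; Secondary 37A25, 60J05.
\end{abstract}

\section{Introduction}

Consider a scalar $\varphi$ on the torus $\T^2$, stirred by a divergence-free velocity field $u$ and fed by a mean-zero source $S$:
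\begin{equation}\label{eq:transport}
\partial_t\varphi+u\cdot\nabla\varphi=S,\qquad \varphi(0,\cdot)=\varphi_0 .
\end{equation}
If $u$ is regular and chaotic, whatever the source injects travels to high frequencies at an exponential rate. One therefore expects every dyadic shell of wavenumbers eventually to hold about the same $L^2$ mass. This is \emph{Batchelor's law} \cite{Bat}, whose cumulative form reads
\begin{equation}\label{eq:cumulative}
\sum_{|\xi|<R}|\hat\varphi(\xi)|^2\approx\log R,\qquad R\gg1 .
\end{equation}

The law \eqref{eq:cumulative} carries no information about directions. Blumenthal and Huynh \cite{BH} found discrete-time models in which it holds although whole sectors of wavenumbers are nearly empty, a phenomenon they named \emph{sparsity}. Blumenthal and Cooperman \cite{BC} recently established both \eqref{eq:cumulative} and sparsity for the Pierrehumbert flow \cite{Pie} at large amplitude, with a deterministic source.

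This paper gives a simpler proof of their main results, under the same hypotheses. We obtain:
\begin{itemize}
\item[(i)] negative regularity mixing, with the optimal power of the amplitude in the rate;
\item[(ii)] the cumulative Batchelor law, together with its leading constant; and
\item[(iii)] sparsity, by one argument for both impulsive and steady sources.
\end{itemize}
Section~\ref{subsec:setting} describes the model and Section~\ref{subsec:results} states the results. Section~\ref{subsec:discussion} compares the proof with earlier work.

\subsection{Setting}\label{subsec:setting}

\paragraph{Notation.}
Let $\T=\R/\Z$. Points of $\T^2$ are written $x=(x^1,x^2)$ and wavenumbers $\xi=(k,j)$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2$. For a weight $w\ge0$ on $\Z^2$, put
\[
\|g\|_w^2=\sum_{\xi}w(\xi)|\hat g(\xi)|^2 .
\]
The weight $(1+|\xi|^2)^\sigma$ gives the $H^\sigma$ norm, and $H^\sigma_0$ is the mean-zero subspace. The Fourier projection onto $E\subset\Z^2$ is $\Pi_E$, and
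\[
B_R=\{\xi:|\xi|<R\},\qquad \Cc_\Theta=\{(k,j):|j|<\Theta|k|\}.
\]

\paragraph{Basic assumptions: vector field.}
We fix a shear profile and random phases as follows.
\begin{itemize}
\item[(ND)] $\psi\in C^3(\T)$, and all zeros of $\psi$ and of $\psi''$ are simple.
\item[(P)] The phases $(\omega_i)_{i\in\Z}$ are IID in $\T$, with a bounded density $p$.
\end{itemize}
Given an amplitude $L\ge1$, the velocity for $t\in[i-1,i)$ is
\[
u(t,x)=\begin{cases}\big(0,\,L\psi(x^1+\omega_i)\big)& i\text{ odd (vertical shear)},\\ \big(L\psi(x^2+\omega_i),\,0\big)& i\text{ even (horizontal shear)}.\end{cases}
\]
For $\tau\le t$, let $\Sc^{\tau,t}$ be the solution operator of \eqref{eq:transport} with $S=0$. It is unitary on $L^2$ and preserves the mean.

\paragraph{Basic assumptions: driven passive scalar.}
For a real-valued $f\in H^1_0$, let $\bar f^{\rm v}=\int f\dif x^2$ and $\bar f^{\rm h}=\int f\dif x^1$. There are two kinds of source. To each we attach a number $\chi>0$, which will turn out to be the leading-order input of $\|\varphi\|^2$ per unit time.

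\begin{setting}[Impulsive source]\label{set:disc}
$S=\sum_{n\ge1}\delta_{2n}(t)f$ with $f\neq0$, and $t\mapsto\varphi_t$ is right-continuous. Put $\chi=\frac12\|f\|^2$.
\end{setting}

\begin{setting}[Steady source]\label{set:cont}
$S=f$, where $\bar f^{\rm v}$ and $\bar f^{\rm h}$ are not both zero. Put $\chi=\frac12(\|\bar f^{\rm v}\|^2+\|\bar f^{\rm h}\|^2)$.
\end{setting}

Throughout, $s\in(0,\frac1{16}]$ is fixed. The positive constants $C,c,L_0$ may depend on $\psi,p,f,s$ and on whichever of the parameters $q,\delta,\varepsilon_0,\vartheta,\mathfrak c'$ occur in the statement at hand. They never depend on $L,R,\Theta$ or $r$.

\paragraph{Driven scalar Markov chain.}
The flow has period $2$ in law, so we observe the scalar at a fixed temporal phase $r\in[0,2]$. Put $\varphi_{n,r}=\varphi_{2n+r}$ for $r<2$, and let $\varphi_{n,2}$ be the \emph{left limit} $\varphi_{(2n+2)-}$.

\begin{proposition}\label{prop:stat}
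Assume either setting and let $L\ge L_0$.
\begin{itemize}
\item[(a)] For each $r\in[0,2]$ there is a probability measure $\mu_r$ on $H_0^{-s}$ such that, for every $\varphi_0\in H^{-s}_0$, the law of $\varphi_{n,r}$ converges weakly to $\mu_r$ as $n\to\infty$.
\item[(b)] The sequences $(\varphi_{2n})$ and $(\varphi_{2n-})$ are Markov chains on $H^{-s}_0$. Their unique stationary measures are $\mu_0$ and $\mu_2$, respectively.
\end{itemize}
\end{proposition}

We write $\stat r$ for a random scalar with law $\mu_r$. Our $\mu_0$ and $\mu_2$ are called $\mu$ and $\mu_-$ in \cite{BC}. They coincide in Setting~\ref{set:cont}.

\subsection{Statement of results}\label{subsec:results}

\paragraph{(I) Undriven passive scalars.}

\begin{letteredtheorem}\label{thm:mix}
There is $A=A(\psi,p)\ge2$ such that for all $L\ge1$, all $g\in H^{-s}_0$ and all integers $i\le n$,
\begin{equation}\label{eq:mix}
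\E\|\Sc^{i,n}g\|_{H^{-s}}^2\le4L^{2s}(AL^{-2s})^{n-i}\|g\|_{H^{-s}}^2 .
\end{equation}
If $L^s\ge A$, then $\E\|\Sc^{0,t}g\|_{H^{-s}}^2\le CL^{5s-st}\|g\|_{H^{-s}}^2$ for all real $t\ge0$.
\end{letteredtheorem}

\begin{letteredcorollary}\label{cor:quenched}
Let $L^s\ge A$ and $0<\mathfrak c'<s/2$. There is a random variable $D\ge1$ with $\E D\le CL^{2s+\mathfrak c'}$ such that
\[
\|\Sc^{0,t}g\|_{H^{-s}}\le DL^{-\mathfrak c't}\|g\|_{H^1}\qquad\text{for all }g\in H^1_0,\ t\ge0 .
\]
\end{letteredcorollary}

\paragraph{(II) Driven passive scalars.}
The next three statements hold in both settings, except where one is specified.

\begin{letteredtheorem}[Batchelor's law]\label{thm:batch}
Let $r\in[0,2]$.
\begin{itemize}
\item[(a)] For $q\ge1$, $L^s\ge A$ and $R\ge1$, we have $\E\|\Pi_{B_R}\stat r\|^{2q}\le C(1+\log_LR)^q$.
\item[(b)] For each $\delta\in(0,1)$ there are $\zeta,L_0\ge1$, independent of $r$, such that for $L\ge L_0$ and $R\ge L^\zeta$,
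\[
\P\Big\{\big|\|\Pi_{B_R}\stat r\|^2-\chi\log_LR\big|>\delta\chi\log_LR\Big\}\le CL^{-s/2}.
\]
\item[(c)] Let $\zeta$ correspond to $\delta=\frac12$. For $q\ge1$, $L\ge L_0$ and $R\ge L^\zeta$,
\[
c(\log_LR)^q\le\E\|\Pi_{B_R}\stat r\|^{2q}\le C(\log_LR)^q .
\]
\end{itemize}
\end{letteredtheorem}

\begin{letteredtheorem}[Sparsity]\label{thm:sparse}
Let $q\ge1$, $\vartheta\in[0,1)$, $\varepsilon_0\in(0,1]$, $L^s\ge A$ and $R\ge2$. Put $\Theta=L^\vartheta$.
\begin{itemize}
\item[(a)] For $r\in[1+\varepsilon_0,2]$,
\[
\E\|\Pi_{\Cc_\Theta\cap B_R}\stat r\|^{2q}\le CL^{-\frac{1-\vartheta}8}(\log_LR)^q .
\]
\item[(b)] In Setting~\ref{set:disc},
\[
\E\|\Pi_{\Cc_\Theta\cap B_R}\stat0\|^{2q}\le C\big(L^{-\frac{1-\vartheta}8}(\log_LR)^q+1\big).
\]
\end{itemize}
\end{letteredtheorem}

\begin{letteredcorollary}\label{cor:ratio}
Let $\vartheta,\varepsilon_0,\Theta$ be as in Theorem~\ref{thm:sparse} and $\zeta$ as in Theorem~\ref{thm:batch}(c). For $L\ge L_0$, $R\ge L^\zeta$ and each $r$ listed below, with probability at least $1-L^{-c}$,
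\[
\frac{\|\Pi_{\Cc_\Theta\cap B_R}\stat r\|^2}{\|\Pi_{B_R}\stat r\|^2}\le
\begin{cases}CL^{-\frac{1-\vartheta}8}& r\in[1+\varepsilon_0,2],\\[1mm] C\big(L^{-\frac{1-\vartheta}8}+1/\log_LR\big)& r=0\text{ in Setting~\ref{set:disc}}.\end{cases}
\]
\end{letteredcorollary}

\begin{remark}
These statements contain the proposition of \cite[Section 1.1]{BC} and all the theorems and corollaries of \cite[Section 1.2]{BC}. For the undriven results, take the constants there to be $\mathfrak c=s$ and $\mathfrak d=5s$. We do not reprove the finite-time theorems of \cite[Sections 3--4]{BC}. They serve there as intermediate steps, and they also cover varying impulses and give some bounds simultaneously in $R$.
\end{remark}

\subsection{Discussion and Literature Review}\label{subsec:discussion}

The first rigorous version of \eqref{eq:cumulative} is due to Bedrossian, Blumenthal and Punshon-Smith \cite{BBPS}, and it was refined to annuli of bounded width by Cooperman and Rowan \cite{CR}. Both works use white-in-time sources, for which contributions injected at different times are uncorrelated. Liss and Mattingly \cite{LM} treated a deterministic source for alternating sawtooth shears. They identify as the main difficulty the correlations between such contributions \emph{after projection onto $B_R$}.

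\paragraph{Mixing by random shears.}
Exponential mixing for the Pierrehumbert flow was proved in \cite{BCZG,Coo}. The explicit rates of \cite{Son,LS} deteriorate as the amplitude grows. Averaged decay from $H^{-s}$ to $H^{-s}$ was introduced for general random flows in \cite{BFPS}. The closest result to Theorem~\ref{thm:mix} is in \cite{BC}, where each shear contracts a squared cone-weighted norm by $CL^{(\varepsilon-2)s}$, provided $s$ is small in terms of $\varepsilon$.

\paragraph{The role of noise.}
Averaging over a phase removes the interference between Fourier modes (Lemma~\ref{lem:average}). This computation is not new. It appears inside the main lemma of \cite{BC}, and the same cancellation is used in \cite{LLT}. Closed equations for second moments are well known for renewing flows \cite{HV}, and they have been used to estimate negative Sobolev norms under transport noise \cite{LTZ,GGM}. Our weight \eqref{eq:weight} can be seen as a frequency-space relative of the Lyapunov function for particle pairs in \cite[Section 9]{CIS}.

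We also take four ideas from \cite{BC}: using an anisotropic norm, approximating a steady source by its coordinate averages, discarding old contributions by mixing, and deriving sparsity by conditioning on all phases but the last.

\paragraph{Simplifications made in this manuscript.}
There are three.

First, we bound the mass that one sheared mode puts on a whole \emph{interval} of wavenumbers (Lemma~\ref{lem:main}). This needs only the first step of the standard parametrix construction. It replaces the cutoff near inflection points, the two van der Corput estimates and the $H^{-s}$ multiplier lemma of \cite{BC}. Mixing then reduces to a three-line estimate for one explicit weight, with no splitting into cones.

Second, mixing at the optimal rate pins the scalar injected $a$ time units ago to wavenumbers of size roughly $L^a$. Consequently $\Pi_{B_R}$ keeps the contributions younger than $\log_LR$ and removes the older ones, up to a short transitional range of ages. The triangle inequality disposes of that range, so no projected correlation is ever estimated.

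Third, each contribution is bounded in $L^2$ for every realization, so all higher moments follow from second moments. We need neither quenched mixing nor the maximal ergodic theorem. We also work directly with the stationary scalar, for both sources and all temporal phases at once.

\subsection*{Plan for the paper}
Section~\ref{sec:mix} proves Theorem~\ref{thm:mix} and Corollary~\ref{cor:quenched}. Section~\ref{sec:batch} proves Proposition~\ref{prop:stat} and Theorem~\ref{thm:batch}. Section~\ref{sec:sparse} proves Theorem~\ref{thm:sparse} and Corollary~\ref{cor:ratio}.

\section{Negative Regularity Mixing}\label{sec:mix}

\paragraph{Notation.}
The horizontal shear of strength $\lambda$ acts on scalars by
\[
H_{\lambda,\omega}g(x)=g\big(x^1-\lambda\psi(x^2+\omega),\,x^2\big).
\]
Thus $\Sc^{\tau,t}=H_{(t-\tau)L,\omega_i}$ when $i$ is even and $i-1\le\tau\le t\le i$. Every statement about horizontal shears has a vertical counterpart, obtained by exchanging the coordinates. For any $A\ge1+\|\psi'\|_\infty$ we have
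\begin{equation}\label{eq:det}
\|H_{\lambda,\omega}g\|_{H^\sigma}\le(AL)^{|\sigma|}\|g\|_{H^\sigma}\qquad(|\lambda|\le L,\ |\sigma|\le1).
\end{equation}
Indeed, the case $\sigma=1$ is the chain rule and the case $\sigma=0$ is incompressibility. The rest follows by interpolation and duality, since $H_{\lambda,\omega}^*=H_{-\lambda,\omega}$.

In Sections~\ref{subsec:prelim} and~\ref{subsec:contract}, constants depend only on $\psi$ and $p$.

\subsection{Preliminaries}\label{subsec:prelim}

For $j\in\Z$ and $\eta\in\R$, define a function on $\T$ by
\[
v_{j,\eta}(y)=e^{2\pi\ii(jy-\eta\psi(y))}.
\]
It has modulus one, so the numbers $|\hat v_{j,\eta}(j')|^2$, $j'\in\Z$, sum to one. Let $J_{j,\eta}$ be an auxiliary random integer with this distribution, and write $\mathbf P,\mathbf E$ for its probability and expectation. On average, a horizontal shear moves the mass at $(k,j)$ to $(k,J_{j,\lambda k})$, in the following sense.

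\begin{lemma}[Phase averaging]\label{lem:average}
Let $\omega$ have density $p$. For every $g\in L^2$, $\lambda\ge0$ and weight $w\ge0$,
\[
\E\|H_{\lambda,\omega}g\|_w^2\le\|p\|_\infty\sum_{k,j}\mathbf E\big[w(k,J_{j,\lambda k})\big]\,|\hat g(k,j)|^2 .
\]
\end{lemma}

\begin{proof}
The shear maps $e^{2\pi\ii(kx^1+jx^2)}$ to $e^{2\pi\ii(kx^1-j\omega)}v_{j,\lambda k}(x^2+\omega)$. Hence
\[
\widehat{H_{\lambda,\omega}g}(k,j')=\sum_je^{2\pi\ii(j'-j)\omega}\,\hat v_{j,\lambda k}(j')\,\hat g(k,j).
\]
By Parseval's identity in $\omega$, the expected squared modulus of this coefficient is at most $\|p\|_\infty\sum_j|\hat v_{j,\lambda k}(j')|^2|\hat g(k,j)|^2$. Multiply by $w(k,j')$ and sum over $(k,j')$.
\end{proof}

The next lemma says that $J_{j,\eta}$ is rarely much smaller than $|j|+|\eta|$.

\begin{lemma}[Main Lemma]\label{lem:main}
Let $J=J_{j,\eta}$ and suppose $\Lambda:=|j|+|\eta|>0$. Then
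\begin{align}
\mathbf P(|J|\le M)&\le C(M/\Lambda)^{1/4}\qquad\text{for all }M\ge1,\label{eq:anti}\\
\mathbf E\,(1+|J|)^{-2s}&\le C\Lambda^{-2s}.\label{eq:negmoment}
\end{align}
\end{lemma}

\begin{proof}
Write $v=v_{j,\eta}$ and $\mathsf D=\frac1{2\pi\ii}\frac{\mathrm d}{\mathrm dy}$. Then $\mathsf Dv=hv$, where $h=j-\eta\psi'$ is the local frequency.

\emph{Step 1: the local frequency is rarely small.} By (ND), the zero set $Z$ of $\psi''$ is finite and $|\psi''|\ge c\operatorname{dist}(\cdot,Z)$. Outside the $\sqrt\gamma$-neighborhood of $Z$ there are at most $|Z|$ arcs, and on each of them $\psi'$ is monotone with $|\psi''|\ge c\sqrt\gamma$. Therefore $|\{|\psi'-z|\le\gamma\}|\le C\sqrt\gamma$ for all $z\in\R$ and $\gamma>0$. We deduce that
\begin{equation}\label{eq:sublevel}
|\{|h|\le M\}|\le C(M/\Lambda)^{1/2}\qquad\text{for all }M>0 .
\end{equation}
Indeed, if $|j|\le2\|\psi'\|_\infty|\eta|$, then $|\eta|\ge c\Lambda$ and we take $z=j/\eta$, $\gamma=M/|\eta|$. Otherwise $|h|\ge|j|/2\ge c\Lambda$ everywhere, and \eqref{eq:sublevel} is trivial.

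\emph{Step 2: from local frequency to Fourier mass.} Suppose first that $M\ge\sqrt\Lambda$. The quotient rule gives
\[
v=(\mathsf D+\ii M)\frac{v}{h+\ii M}+\frac{v\,\mathsf Dh}{(h+\ii M)^2}.
\]
Project this identity onto the frequencies $|j'|\le M$, where $\mathsf D+\ii M$ has norm at most $2M$. Since $|\mathsf Dh|\le C\Lambda\le CM^2$, the last term is pointwise at most $CM/|h+\ii M|$. Using the layer-cake formula and \eqref{eq:sublevel}, we get
\[
\mathbf P(|J|\le M)\le C\int_\T\frac{M^2}{M^2+h^2}\dif y\le C\int_0^1\big|\{|h|\le M\tau^{-1/2}\}\big|\dif\tau\le C(M/\Lambda)^{1/2}.
\]
For general $M\ge1$, apply this to $\max\{M,\sqrt\Lambda\}$ to obtain the bound $C(M/\Lambda)^{1/2}+C\Lambda^{-1/4}$. This gives \eqref{eq:anti} when $M\le\Lambda$, and \eqref{eq:anti} is trivial when $M>\Lambda$.

\emph{Step 3: the negative moment.} For $\tau\ge1$, the event $\{\Lambda^{2s}(1+|J|)^{-2s}>\tau\}$ is empty unless $\Lambda\tau^{-1/(2s)}\ge1$. By \eqref{eq:anti}, its probability is thus at most $C\tau^{-1/(8s)}\le C\tau^{-2}$. Integrating in $\tau$ proves \eqref{eq:negmoment}.
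\end{proof}

\subsection{Negative regularity mixing}\label{subsec:contract}

At an integer time $i$, we measure a wavenumber by the size that the \emph{next} shear will typically give it. Set $w_i(0,0)=0$ and, for $(k,j)\ne(0,0)$,
\begin{equation}\label{eq:weight}
w_i(k,j)=\begin{cases}(L|k|+|j|)^{-2s}& i\text{ odd},\\ (|k|+L|j|)^{-2s}& i\text{ even}.\end{cases}
\end{equation}

\begin{proposition}[One-step contraction]\label{prop:contract}
There is $A=A(\psi,p)$ such that for all $L\ge1$, $i\in\Z$ and mean-zero $g\in L^2$,
\[
\E\|\Sc^{i,i+1}g\|_{w_{i+1}}^2\le AL^{-2s}\|g\|_{w_i}^2 .
\]
\end{proposition}

\begin{proof}
By symmetry we may take $i$ odd, so that $\Sc^{i,i+1}=H_{L,\omega_{i+1}}$. Fix $(k,j)\ne(0,0)$ and put $J=J_{j,Lk}$ and $\Lambda=L|k|+|j|$. Separating the event $J=0$ and applying Lemma~\ref{lem:main},
\begin{align*}
\mathbf E\,w_{i+1}(k,J)&\le2L^{-2s}\,\mathbf E(1+|J|)^{-2s}+\mathbf 1_{k\ne0}\,\mathbf P(J=0)\\
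&\le CL^{-2s}\Lambda^{-2s}+C\,\mathbf 1_{k\ne0}\,\Lambda^{-1/4}\\
&\le CL^{-2s}w_i(k,j).
\end{align*}
In the last step, $k\ne0$ forces $\Lambda\ge L$, so that $\Lambda^{-1/4}\le\Lambda^{-4s}\le L^{-2s}\Lambda^{-2s}$. Lemma~\ref{lem:average} completes the proof.
\end{proof}

From now on, $A\ge2$ is fixed so that both \eqref{eq:det} and Proposition~\ref{prop:contract} hold.

\subsection{Annealed and quenched exponential mixing}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
For mean-zero $g\in L^2$, iterate Proposition~\ref{prop:contract}, conditioning at each step on the earlier phases. This gives $\E\|\Sc^{i,n}g\|_{w_n}^2\le(AL^{-2s})^{n-i}\|g\|_{w_i}^2$. For $\xi\ne0$ we have
\[
\tfrac12L^{-2s}(1+|\xi|^2)^{-s}\le w_i(\xi)\le2(1+|\xi|^2)^{-s},
\]
and \eqref{eq:mix} follows. It extends to $g\in H^{-s}_0$ by density and \eqref{eq:det}. For the second assertion, apply \eqref{eq:mix} up to time $\lfloor t\rfloor$ with $AL^{-2s}\le L^{-s}$, and use \eqref{eq:det} on $[\lfloor t\rfloor,t]$.
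\end{proof}

The power of $L$ in the rate cannot be improved. Applying \eqref{eq:det} to the inverse shears gives $\|\Sc^{0,n}g\|_{H^{-s}}^2\ge(AL)^{-2sn}\|g\|_{H^{-s}}^2$ for every realization.

\begin{proof}[Proof of Corollary~\ref{cor:quenched}]
Let $e_\xi(x)=e^{2\pi\ii\xi\cdot x}$ and
\[
K_n^2=\sum_{\xi\ne0}(1+|\xi|^2)^{-1}\|\Sc^{0,n}e_\xi\|_{H^{-s}}^2 .
\]
By Cauchy--Schwarz, $\|\Sc^{0,n}g\|_{H^{-s}}\le K_n\|g\|_{H^1}$. Since $\sum_\xi(1+|\xi|^2)^{-1-s}<\infty$, the bound \eqref{eq:mix} gives $\E K_n\le CL^{s-sn/2}$. In view of \eqref{eq:det}, we may take $D=1+(AL)^s\sum_{n\ge0}L^{\mathfrak c'(n+1)}K_n$.
\end{proof}

\section{Batchelor's Law}\label{sec:batch}

For the rest of the paper we assume $L^s\ge A$, so that
\begin{equation}\label{eq:standing}
AL^{-2s}\le L^{-s}\le\tfrac12 .
\end{equation}
We abbreviate $F=\|f\|_{H^1}$ and $\ell=\log_LR$.

\subsection{Decomposition of the driven scalar by age}

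Let $b_i$ be the scalar injected during $(i-1,i]$, as seen at time $i\in\Z$. In Setting~\ref{set:disc}, $b_i=f$ for even $i$ and $b_i=0$ for odd $i$. In Setting~\ref{set:cont}, $b_i=\int_{i-1}^i\Sc^{\tau,i}f\dif\tau$. In both cases $b_i$ has mean zero and depends on no phase other than $\omega_i$. By \eqref{eq:det},
\begin{equation}\label{eq:bsize}
\|b_i\|_{H^\sigma}\le(AL)^\sigma F\qquad(0\le\sigma\le1).
\end{equation}

Fix $r\in[0,2]$. Put $N=0$ if $r<1$ and $N=1$ otherwise. The scalar injected between times $N$ and $r$ is $\beta=0$ in Setting~\ref{set:disc} and $\beta=\int_N^r\Sc^{\tau,r}f\dif\tau$ in Setting~\ref{set:cont}. Define the contribution of age $a\ge0$, and its sums over ranges of ages, by
\[
g_a=\Sc^{N-a,r}b_{N-a},\qquad X_{m,n}=\sum_{m\le a<n}g_a\qquad(0\le m\le n\le\infty).
\]
Then $\|\beta\|\le F$ and $\|g_a\|\le F$. Since $b_{N-a}$ is independent of the later phases, \eqref{eq:mix}, \eqref{eq:det} and \eqref{eq:bsize} give
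\begin{equation}\label{eq:age}
\|g_a\|_{H^1}\le(AL)^{a+2}F,\qquad \E\|g_a\|_{H^{-s}}^2\le CL^{4s}(AL^{-2s})^a .
\end{equation}
In particular, by \eqref{eq:standing}, the series $X_{m,\infty}$ converges in $H^{-s}_0$ both almost surely and in mean square.

\subsection{Energy and frequency localization}

We first show that each unit of time contributes about $\chi$ to the energy.

\begin{lemma}[Energy]\label{lem:energy}
Let $q\ge1$ and let $0\le m\le n$ be even integers. Then
\[
\Big(\E\big|\|X_{m,n}\|^2-\chi(n-m)\big|^q\Big)^{1/q}\le CL^{-s/(2q)}(n-m).
\]
In particular, $\E\|X_{0,n}\|^{2q}\le Cn^q$.
\end{lemma}

\begin{proof}
We approximate $b_i$ by a deterministic function $\bar b_i$ with $\|\bar b_i\|_{H^1}\le F$. In Setting~\ref{set:disc}, let $\bar b_i=b_i$. In Setting~\ref{set:cont}, let $\bar b_i=\bar f^{\rm v}$ for odd $i$ and $\bar b_i=\bar f^{\rm h}$ for even $i$. Then
\begin{equation}\label{eq:approx}
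\E\|b_i-\bar b_i\|^2\le CL^{-1}.
\end{equation}
To check this in Setting~\ref{set:cont}, take $i$ even and expand $f$ in a Fourier series in $x^1$ alone. Passing from $f$ to $b_i$ multiplies the $k$-th term by $\int_0^1e^{-2\pi\ii k\tau L\psi(x^2+\omega_i)}\dif\tau$. This factor equals $1$ for $k=0$, and otherwise has modulus at most $\min\{1,|L\psi(x^2+\omega_i)|^{-1}\}$. The left side of \eqref{eq:approx} is therefore at most $\|p\|_\infty F^2\int_\T\min\{1,(L\psi)^{-2}\}$. This is $O(L^{-1})$ because the zeros of $\psi$ are simple.

For $d\ge0$, put
\[
\Delta_{i,d}=\langle\Sc^{i,i+d}b_i,b_{i+d}\rangle-\mathbf 1_{d=0}\|\bar b_i\|^2 .
\]
We claim that
\begin{equation}\label{eq:corr}
\E|\Delta_{i,d}|^2\le CL^{-s\max\{1,d-2\}}.
\end{equation}
For $d\ge3$, pair $H^{-s}$ with $H^s$. By \eqref{eq:mix} and \eqref{eq:bsize}, the left side is at most $CL^{4s}(AL^{-2s})^d\le C(AL^{-2s})^{d-2}$, and \eqref{eq:standing} applies. For $d\le2$, by \eqref{eq:approx} we may replace $b_i,b_{i+d}$ with $\bar b_i,\bar b_{i+d}$. After this replacement:
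\begin{itemize}
\item For $d=0$ the expression vanishes.
\item For $d=1$ it also vanishes. In Setting~\ref{set:disc}, one of the two factors is zero. In Setting~\ref{set:cont}, $\Sc^{i,i+1}$ fixes $\bar b_{i+1}$, and $\langle\bar f^{\rm v},\bar f^{\rm h}\rangle=(\int f)^2=0$.
\item For $d=2$ its mean square is at most $CL^{-2s}$, by \eqref{eq:mix} and $\|\bar b_{i+2}\|_{H^s}\le F$.
\end{itemize}
This proves \eqref{eq:corr}.

Since $|\Delta_{i,d}|\le F^2$, we have $\E|\Delta_{i,d}|^q\le C\,\E|\Delta_{i,d}|$. Hence \eqref{eq:corr} and \eqref{eq:standing} give
\[
\sum_{d\ge0}\big(\E|\Delta_{i,d}|^q\big)^{1/q}\le CL^{-s/(2q)} .
\]
Finally, $\|\bar b_i\|^2+\|\bar b_{i+1}\|^2=2\chi$ and the solution operators are unitary, so
\[
\|X_{m,n}\|^2-\chi(n-m)=\sum_{N-n<i\le N-m}\Big(\Delta_{i,0}+2\sum_{1\le d\le N-m-i}\Delta_{i,d}\Big).
\]
Minkowski's inequality finishes the proof.
\end{proof}

Next we show that $\Pi_{B_R}$ acts essentially as a cutoff at age $\ell$.

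\begin{lemma}[Localization]\label{lem:local}
Let $R\ge1$, $q\ge1$ and $\varepsilon\in(0,\frac12]$, and suppose $A\le L^{2s\varepsilon}$.
\begin{itemize}
\item[(a)] If $m\le(1-\varepsilon)\ell-1$, then $\|X_{0,m}-\Pi_{B_R}X_{0,m}\|\le2F$.
\item[(b)] If $n\ge(1+2\varepsilon)\ell+4+1/s$, then $\E\|\Pi_{B_R}X_{n,\infty}\|^{2q}\le CL^{-1}$, with $C$ independent of $\varepsilon$.
\end{itemize}
\end{lemma}

Note that the hypothesis on $A$ always holds for $\varepsilon=\frac12$.

\begin{proof}
(a) By \eqref{eq:age}, $\|X_{0,m}\|_{H^1}\le2F(AL)^{m+1}\le2FL^{(1+\varepsilon)(m+1)}\le2FR$. The part of $X_{0,m}$ outside $B_R$ has $L^2$ norm at most $R^{-1}\|X_{0,m}\|_{H^1}$.

(b) By $\|g_a\|\le F$ and \eqref{eq:age},
\[
\E\|\Pi_{B_R}g_a\|^{2q}\le F^{2q-2}\,\E\|\Pi_{B_R}g_a\|^2\le CR^{2s}L^{4s}(AL^{-2s})^a .
\]
Take $2q$-th roots and sum over $a\ge n$, using \eqref{eq:standing}. We obtain
\[
\E\|\Pi_{B_R}X_{n,\infty}\|^{2q}\le CR^{2s}L^{4s}(AL^{-2s})^n\le CL^{2s(\ell+2-(1-\varepsilon)n)}.
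\]
The assumption on $n$ implies $(1-\varepsilon)n\ge\ell+2+\frac1{2s}$, so the exponent is at most $-1$.
\end{proof}

\subsection{Statistically stationary scalars; Theorem~\ref{thm:batch}}

\begin{proof}[Proof of Proposition~\ref{prop:stat}]
Write $\varphi_{n,r}$ using Duhamel's formula and shift time by $2n$. This shows that $\varphi_{n,r}$ has the same law as $\Sc^{-2n,r}\varphi_0+\beta+X_{0,2n+N}$. By \eqref{eq:mix} and \eqref{eq:det}, the first term tends to zero in $H^{-s}$ in mean square. So (a) holds with $\mu_r$ the law of
\begin{equation}\label{eq:stat}
\stat r:=\beta+X_{0,\infty}.
\end{equation}

For (b), $\varphi_{2n+2}$ is the image of $\varphi_{2n}$ under a continuous affine map of $H^{-s}_0$ determined by $(\omega_{2n+1},\omega_{2n+2})$. These maps are IID, so $(\varphi_{2n})$ is a Markov chain whose transition operator $P$ preserves bounded continuous functions. For such a function $G$, part (a) says that $P^nG\to\int G\dif\mu_0$ pointwise. Applying this to $PG$ shows that $\mu_0$ is stationary. Integrating it against any stationary measure shows that this measure equals $\mu_0$. Finally, $\varphi_{2n-}$ equals $\varphi_{2n}-f$ in Setting~\ref{set:disc} and $\varphi_{2n}$ in Setting~\ref{set:cont}, which gives the claims about $(\varphi_{2n-})$.
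\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:batch}]
(a) Let $n$ be the least even integer allowed in Lemma~\ref{lem:local}(b) for $\varepsilon=\frac12$, so that $n\le C(1+\ell)$. By \eqref{eq:stat},
\[
\|\Pi_{B_R}\stat r\|\le F+\|X_{0,n}\|+\|\Pi_{B_R}X_{n,\infty}\|,
\]
and Lemmas~\ref{lem:energy} and~\ref{lem:local}(b) give the claim.

(b) Let $\varepsilon\in(0,\frac14]$, and assume $A\le L^{2s\varepsilon}$ and $\ell\ge\zeta:=1/\varepsilon$. In this part $C$ does not depend on $\varepsilon$ or $\delta$. Let $m$ be the largest and $n$ the least even integer allowed in Lemma~\ref{lem:local}(a) and (b), respectively. Since $\varepsilon\ell\ge1$, both are within $C\varepsilon\ell$ of $\ell$.

Apply Markov's inequality to Lemmas~\ref{lem:energy} and~\ref{lem:local}(b) with $q=1$. Outside an event of probability $C\varepsilon^{-1}L^{-s/2}$, we have
\[
\big|\|X_{0,m}\|^2-\chi\ell\big|\le C\varepsilon\ell,\qquad \|X_{m,n}\|^2\le C\varepsilon\ell,\qquad \|\Pi_{B_R}X_{n,\infty}\|\le1 .
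\]
When these bounds hold, the triangle inequality and Lemma~\ref{lem:local}(a) give
\[
\|\Pi_{B_R}\stat r-X_{0,m}\|\le\|\beta\|+2F+\|X_{m,n}\|+\|\Pi_{B_R}X_{n,\infty}\|\le C\sqrt{\varepsilon\ell},
\]
and therefore $\big|\|\Pi_{B_R}\stat r\|-\sqrt{\chi\ell}\big|\le C\sqrt{\varepsilon\ell}$. It remains to choose $\varepsilon$ with $C\sqrt\varepsilon\le\delta\sqrt\chi/3$.

(c) The upper bound follows from (a), since $\ell\ge1$. For large $L$, part (b) gives $\|\Pi_{B_R}\stat r\|^2\ge\chi\ell/2$ with probability at least $\frac12$, and the lower bound follows.
\end{proof}

\section{Sparsity}\label{sec:sparse}

Sparsity is produced by the last shear alone, through the following consequence of Lemma~\ref{lem:main}.

\begin{lemma}\label{lem:cone}
Let $\omega$ have density $p$. For $g\in L^2$, $\lambda>0$, $\Theta\ge1$ and $q\ge1$,
\[
\E\|\Pi_{\Cc_\Theta}H_{\lambda,\omega}g\|^{2q}\le C(\Theta/\lambda)^{1/4}\|g\|^{2q}.
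\]
\end{lemma}

\begin{proof}
Since $\|\Pi_{\Cc_\Theta}H_{\lambda,\omega}g\|\le\|g\|$, it suffices to treat $q=1$. Apply Lemma~\ref{lem:average} with $w=\mathbf 1_{\Cc_\Theta}$. The modes with $k=0$ contribute nothing. For $k\ne0$, \eqref{eq:anti} with $M=\Theta|k|$ and $\Lambda\ge\lambda|k|$ gives $\mathbf P(|J_{j,\lambda k}|<\Theta|k|)\le C(\Theta/\lambda)^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
(a) Here $N=1$ and $\rho:=r-1\in[\varepsilon_0,1]$. Take $n\le C(1+\ell)$ as in the proof of Theorem~\ref{thm:batch}(a), and write $\stat r=\beta+X_{0,n}+X_{n,\infty}$. We estimate the three terms in turn.

In Setting~\ref{set:disc}, $\beta=0$. In Setting~\ref{set:cont}, $\beta=\int_0^\rho H_{\tau L,\omega_2}f\dif\tau$, so Jensen's inequality and Lemma~\ref{lem:cone} give
\[
\E\|\Pi_{\Cc_\Theta}\beta\|^{2q}\le C\int_0^1\Big(\frac\Theta{\tau L}\Big)^{1/4}\dif\tau\le C(\Theta/L)^{1/4}.
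\]
Next, $X_{0,n}=H_{\rho L,\omega_2}Y$, where $Y=\sum_{0\le a<n}\Sc^{1-a,1}b_{1-a}$ is independent of $\omega_2$ and $\|Y\|=\|X_{0,n}\|$. Conditioning on $Y$ and using Lemmas~\ref{lem:cone} and~\ref{lem:energy},
\[
\E\|\Pi_{\Cc_\Theta}X_{0,n}\|^{2q}\le C(\Theta/L)^{1/4}n^q .
\]
Lastly, Lemma~\ref{lem:local}(b) gives $\E\|\Pi_{B_R}X_{n,\infty}\|^{2q}\le CL^{-1}$. Altogether,
\begin{equation}\label{eq:sparse}
\E\|\Pi_{\Cc_\Theta\cap B_R}\stat r\|^{2q}\le CL^{-\frac{1-\vartheta}4}(1+\ell)^q .
\end{equation}
For $R\ge2$ we have $1+\ell\le(1+\log_2L)\,\ell$, and $L^{-(1-\vartheta)/8}(1+\log_2L)^q\le C$. This proves (a).

(b) In Setting~\ref{set:disc} we have $\varphi_{2n}=\varphi_{2n-}+f$, so $\stat0$ has the law of $\stat2+f$. Now apply (a) with $r=2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
Let $r\in[1+\varepsilon_0,2]$. Since $\ell\ge1$, Markov's inequality and \eqref{eq:sparse} with $q=1$ show that the numerator is at most $L^{-(1-\vartheta)/8}\ell$, except with probability $CL^{-(1-\vartheta)/8}$. For $r=0$ in Setting~\ref{set:disc}, realize $\stat0$ as $\stat2+f$. The numerator is then at most $2L^{-(1-\vartheta)/8}\ell+2F^2$, with the same exceptional probability.

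In both cases, Theorem~\ref{thm:batch}(b) shows that the denominator is at least $\chi\ell/2$, except with probability $CL^{-s/2}$. Take any positive $c<\min\{s/2,(1-\vartheta)/8\}$ and enlarge $L_0$.
\end{proof}

\begin{remark}
For $r\in[\varepsilon_0,1]$ the last shear is vertical. Since no impulse arrives at time $1$, \eqref{eq:stat} holds with $N=0$ for all these phases. The same proofs then give Theorem~\ref{thm:sparse}(a) and the first case of Corollary~\ref{cor:ratio} for the cone $\{|k|<\Theta|j|\}$.
\end{remark}

\end{document}
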